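\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\HZ}{\mathrm{H}\mathbb{Z}}
\newcommand{\HQ}{\mathrm{H}\mathbb{Q}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\SH}{\mathcal{SH}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\sst}{\mathrm{sst}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}

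\begin{document}

\title[Higher cobordism modulo algebraic equivalence]{Higher algebraic cobordism modulo algebraic equivalence over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every field, we construct a motivic $E_\infty$-ring spectrum whose geometric part is algebraic cobordism modulo algebraic equivalence. In characteristic zero it extends the theory of Krishna and Park to all bidegrees. Such an extension was known over $\CC$, by topological methods.

We prove that this theory agrees with algebraic cobordism modulo $m$ if and only if $m$ is prime to the degree of every finite extension of the base field. The condition is necessary already for zero-cycles on curves, which corrects the finite coefficient statement of Krishna and Park.

We also give an algebraic construction of semi-topological cobordism tensored with $\widehat{\Z}$, and answer a question of Heller by showing that semi-topologization is not idempotent.
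\end{abstract}

\maketitle

\section{Introduction}
In characteristic zero, the algebraic cobordism $\Omega_*$ of Levine and Morel \cite{LM} is the universal oriented Borel--Moore homology theory. Levine \cite{Le} identified it with the part in bidegrees $(2n,n)$ of the theory represented by Voevodsky's spectrum $\MGL$. The other bidegrees continue the localization sequence of $\Omega_*$ to the left.

Following a suggestion of Levine and Pandharipande \cite{LP}, Krishna and Park \cite{KP1} constructed two isomorphic theories $\Omega^{\alg}_*\simeq\omega^{\alg}_*$ of cobordism modulo algebraic equivalence, again in characteristic zero. Their main result \cite[Theorem 1.1]{KP1} has five parts. The theory is an oriented Borel--Moore homology theory; it has a right exact localization sequence; it is universal among theories that respect algebraic equivalence; it recovers $\CH^{\alg}_*$ and $G_0^{\rm semi}$; and it agrees with $\Omega_*$ modulo every integer $m\ge1$.

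Over $\CC$, this has since been extended to all bidegrees. Heller \cite{He} and Krishna--Park \cite{KP2} applied the semi-topologization of Friedlander and Walker \cite{FW} to $\MGL$. The resulting spectrum $\MGL^{\sst}$ agrees with $\MGL$ with finite coefficients, and Heller proved that its geometric part on smooth varieties is $\Omega^{\alg}_*$. The construction uses the analytic topology. For other fields there are higher theories of cycles, such as Friedlander's $\ell$-adic Lawson homology \cite{Fr} and the higher N\'eron--Severi groups of \cite{ABV}, but we know of no such theory for cobordism.

It is thus natural to ask whether the theorem of Krishna and Park holds in all bidegrees over an arbitrary field. We construct the required theory, with integer coefficients and in every characteristic. We also determine exactly when the last of the five parts is true.

Throughout, $k$ is an arbitrary field, $p\geq 0$ is its characteristic, and
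\[
S=\{\text{primes that divide the degree of no finite extension of }k\}.
\]
We write $\Sch_k$ for the category of separated $k$-schemes of finite type, $\Sm_k$ for the smooth quasi-projective ones, and $\LL=\Z[x_1,x_2,\dots]$ for the Lazard ring. The Borel--Moore homology defined by a motivic spectrum $E$ is $E_{a,b}(X)$, and $\sim$ denotes algebraic equivalence (Definition \ref{def:alg}). All algebras are $E_\infty$-algebras. An $\MGL$-module is \emph{cohomological} if it lies in the localizing subcategory generated by the duals of the modules $\MGL\wedge Y_+$, with $Y$ smooth and projective.

Our main result is the following.

\begin{theorem}\label{thm:main}
There is a canonical algebra $\one^{\alg}$ in $\SH(k)$ such that the spectra $E^{\alg}:=E\wedge\one^{\alg}$ have the following properties, for $X\in\Sch_k$.

\emph{(1)} We have $\MGL^{\alg}_{a,b}(X)=0$ for $a<2b$, and the unit induces
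\[
\MGL_{2n,n}(X)/{\sim}\ \xrightarrow{\ \simeq\ }\ \MGL^{\alg}_{2n,n}(X).
\]
If $p=0$, this group is $\Omega^{\alg}_n(X)\simeq\omega^{\alg}_n(X)$.

\emph{(2)} The oriented theory $\MGL^{\alg}_{*,*}$ respects algebraic equivalence in every bidegree. It satisfies homotopy invariance and the projective bundle formula. For $Z\subset X$ closed with complement $U$, there is a long exact sequence
\begin{multline*}
\cdots\to\MGL^{\alg}_{2n+1,n}(X)\to\MGL^{\alg}_{2n+1,n}(U)\to\MGL^{\alg}_{2n,n}(Z)\\
\to\MGL^{\alg}_{2n,n}(X)\to\MGL^{\alg}_{2n,n}(U)\to0 .
\end{multline*}

\emph{(3)} $\MGL^{\alg}$ is final among the cohomological $\MGL$-algebras $B$ that satisfy \emph{(1)} and for which $\MGL/\ell\to B/\ell$ is an equivalence for all $\ell\in S$.

\emph{(4)} We have $\HZ^{\alg}_{2n,n}(X)\simeq\CH^{\alg}_n(X)$, $\KGL^{\alg}_{2n,n}(X)\simeq G^{\rm semi}_0(X)$, and $\MGL^{\alg}/(x_1,x_2,\dots)\simeq\HZ^{\alg}$. Moreover,
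\begin{align*}
\MGL^{\alg}_{2*,*}(X)\otimes_{\LL}\Z&\simeq\CH^{\alg}_*(X),\\
\MGL^{\alg}_{*,*}(X)\otimes_{\LL}\Z[\beta,\beta^{-1}]&\simeq\KGL^{\alg}_{*,*}(X).
\end{align*}

\emph{(5)} For an integer $m\geq1$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every prime factor of $m$ lies in $S$.
\item[(b)] $E/m\to E^{\alg}/m$ is an equivalence for every $E\in\SH(k)$.
\item[(c)] $\MGL_{2*,*}(X)/m\to\MGL^{\alg}_{2*,*}(X)/m$ is bijective for every $X\in\Sch_k$.
\item[(d)] $\MGL_{0,0}(C)/m\to\MGL^{\alg}_{0,0}(C)/m$ is injective for every smooth projective geometrically connected curve $C$.
\end{enumerate}
\end{theorem}

Assertion (c) is stated in \cite[Theorems 1.1(5), 8.4]{KP1} for all $m$ and all fields of characteristic zero. The proof there uses the divisibility of $\Pic^0(C)$, which fails for an elliptic curve of positive rank over $\Q$. By Theorem \ref{thm:main}(5), the assertion holds for all $m$ exactly when $k$ is algebraically closed. Over $\mathbb R$ it holds exactly for odd $m$, and over a number field for no $m>1$.

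Over an algebraically closed field, part (5) has a converse: algebraic equivalence can be recovered from cobordism with finite coefficients.

\begin{theorem}\label{thm:closed}
Let $k$ be algebraically closed, and let $\widehat{\MGL}$ be the inverse limit of the modules $\MGL/m$, formed in the category of cohomological modules. Let $X\in\Sch_k$.

\emph{(1)} We have $\widehat{\MGL}_{2n,n}(X)\simeq\MGL^{\alg}_{2n,n}(X)\otimes_\Z\widehat\Z$. If a map $\MGL\to B$ of cohomological modules is an equivalence modulo every prime, then it kills only algebraically trivial classes in $\MGL_{2n,n}(X)$.

\emph{(2)} If $k=\CC$, then $\widehat{\MGL}_{a,b}(X)\simeq\MGL^{\sst}_{a,b}(X)\otimes_\Z\widehat\Z$ for all $a,b$. There is a canonical map $\MGL^{\sst}_{a,b}(X)\to\MGL^{\alg}_{a,b}(X)$, which is injective with uniquely divisible cokernel.

\emph{(3)} If $p=0$, the groups $\MGL^{\alg}_{a,b}(X)$ are invariant under extension of algebraically closed fields.
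\end{theorem}

In characteristic $p$, no theory satisfying the finite coefficient comparison can have the finite generation properties of $\MGL^{\sst}$ (Proposition \ref{prop:serre}). This is why completions appear.

The universal property in \cite{KP1} is that of an initial object, whereas ours is that of a final object. The next theorem shows that the first kind does not lift to ring spectra. Its second part settles a question from the introduction of \cite{He}.

\begin{theorem}\label{thm:idem}
\emph{(1)} Over any field, there is no initial $\MGL$-algebra that respects algebraic equivalence.

\emph{(2)} Over $\CC$, the spectra $(E^{\sst})^{\sst}$ and $E^{\sst}$ are not equivalent for $E=\MGL$ or $E=\KGL$. In particular, semi-topologization is not a localization functor.
\end{theorem}

Two qualifications concern $p>0$. First, we use the integral Hopkins--Morel theorem from the recent preprint of Bachmann and Hopkins \cite{BH}. It is not needed in characteristic zero, or after inverting $p$. Second, we do not prove that $\MGL^{\alg}_{2*,*}$ has a presentation by smooth cobordism cycles when $p>0$. By part (4), such a presentation would give every variety a smooth alteration of degree prime to $p$.

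The construction glues a truncation of $\MGL$ to its completion. The truncation is for a variant of the Chow $t$-structure of Bondarko \cite{Bon} and Bachmann--Kong--Wang--Xu \cite{BKWX}. Both operations are performed among cohomological modules, a notion borrowed from Ayoub and Zucker \cite{AZ}. That completed motivic homology can replace singular homology is an idea of Suslin and Voevodsky \cite{SV}.

The paper is organized as follows. In \S\ref{sec:BM} we collect the results we use and define algebraic equivalence. In \S\ref{sec:construction} we construct $\one^{\alg}$. Theorem \ref{thm:main}(1)--(3) is proved in \S\ref{sec:oriented}, and Theorem \ref{thm:main}(4)--(5) in \S\ref{sec:connections}. Theorems \ref{thm:closed} and \ref{thm:idem} are proved in \S\ref{sec:closed} and \S\ref{sec:idem}.

\section{Borel--Moore homology and algebraic equivalence}\label{sec:BM}
This section fixes notation and recalls what we need about $\MGL$.

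\subsection{Borel--Moore homology}
We regard $\SH(k)$ as a stable $\infty$-category with product $\wedge$ and unit $\one$. We write $\map$ for mapping spectra and $[-,-]$ for $\pi_0\map$. An unadorned $\otimes$ between modules is the tensor product over $\MGL$.

For $q\colon X\to\Spec k$ in $\Sch_k$, put $c(X)=q_!\one_X$ and
\[
E_{a,b}(X)=[\Sigma^{a,b}c(X),E].
\]
By the six functor formalism \cite{CD}, $c(X)$ is compact and $c(X\times X')\simeq c(X)\wedge c(X')$. A closed subscheme $Z$ with complement $U$ gives a cofiber sequence $c(U)\to c(X)\to c(Z)$, hence a long exact localization sequence. If $Y$ is smooth and projective, then $c(Y)$ is the strong dual of $Y_+$.

Let $E$ be an $\MGL$-module. Then $E_{*,*}$ is an oriented theory \cite{Deg}. It has proper push-forwards, pull-backs for quasi-projective l.c.i.\ morphisms and Chern class operators, and it satisfies homotopy invariance and the projective bundle formula. It has external products if $E$ is an algebra. For $X$ smooth of pure dimension $d$, we have $E_{a,b}(X)=E^{2d-a,d-b}(X)$.

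We call $E$ \emph{admissible} if $E_{a,b}(X)=0$ for all $X\in\Sch_k$ and $a<2b$. The module $\HZ$ is admissible, with $\HZ_{2n,n}(X)=\CH_n(X)$. This follows from \cite{Vo} and the niveau spectral sequence. The module $\KGL$ is admissible, since $\KGL_{a,b}(X)=G_{a-2b}(X)$ by \cite{Jin}.

We shall use the following known results.

\smallskip
\noindent(HM) The map $\MGL/(x_1,x_2,\dots)\to\HZ$ is an equivalence. This is due to Hopkins, Morel and Hoyois \cite{Ho} away from $p$, and to Bachmann and Hopkins \cite[Theorem 7.2]{BH} in general. By \cite{Sp} (see also \cite[\S8]{Ho}), it implies that the slices of $\MGL$ are $\LL_i\otimes_\Z\Sigma^{2i,i}\HZ$, compatibly with the action of $\LL$. It also implies that the effective cover $f_i\MGL$ is $i$-connective for the homotopy $t$-structure.

\smallskip
\noindent(Conn) For $Y$ smooth, the spectrum $\map(\one,\Sigma^{2i,i}Y_+)$ is $i$-connective \cite{Mo}.

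\smallskip
\noindent(Cell) $\MGL$ is the colimit of a sequence $\one=M_0\to M_1\to\cdots$ in which $M_r/M_{r-1}$ is a finite iterated extension of spheres $\Sigma^{2i,i}\one$ with $i\geq r$. Here $M_r$ is $\Sigma^{-2r,-r}$ of the Thom space of the tautological bundle on $\mathrm{Gr}(r,2r)$, and the spheres come from Schubert cells; see \cite{Sp} and \cite[\S3]{Ho}.

\smallskip
\noindent(CF) For every $N\in\SH(k)$, we have $\pi_{*,*}(\MGL\wedge N)\otimes_\LL\Z[\beta,\beta^{-1}]\simeq\pi_{*,*}(\KGL\wedge N)$; see \cite{NSO}, \cite{SO}.

\begin{lemma}\label{lem:MGL}
The module $\MGL$ is admissible, and $\MGL_{2*,*}(X)\otimes_\LL\Z\simeq\CH_*(X)$. Moreover, $\MGL_{0,0}(X)=\CH_0(X)$, and $\MGL_{2n,n}(X)=0$ for $n<0$.
\end{lemma}

\begin{proof}
Fix $a,b$. Since $c(X)$ is compact, (HM) gives $(f_i\MGL)_{a,b}(X)=0$ for $i\gg0$. The slices are admissible. By descending induction on $i$, this group therefore vanishes for all $i$ when $a<2b$. We obtain exact sequences
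\[
(f_{i+1}\MGL)_{2n,n}(X)\to(f_i\MGL)_{2n,n}(X)\to\LL_i\otimes_\Z\CH_{n-i}(X)\to0 .
\]
They give the assertions for $n\leq0$. For $i=0$, they show that $\MGL_{2*,*}(X)\to\CH_*(X)$ is onto. Hence the middle term is generated by the left term together with $\LL_i\cdot\MGL_{2n-2i,n-i}(X)$. It follows that the kernel of the map to $\CH_*(X)$ is $\LL_{>0}\cdot\MGL_{2*,*}(X)$.
\end{proof}

\subsection{Algebraic equivalence}
For $Y$ smooth and projective, put $h(Y)=\MGL\wedge c(Y)$. If $Y$ has pure dimension $d$, the dual of $h(Y)$ is $\Sigma^{2d,d}h(Y)$. Thus, for every module $E$,
\begin{equation}\label{eq:dual}
(E\otimes h(Y))_{a,b}(X)\simeq E_{a+2d,b+d}(X\times Y).
\end{equation}
By Lemma \ref{lem:MGL}, a module map $h(Y)\to\MGL$ is a class $z\in\CH_0(Y)$. Under \eqref{eq:dual}, it induces the map $\alpha\mapsto pr_{1*}(z\cap\alpha)$ to $E_{a,b}(X)$. If $z$ is a rational point $t$, this is the pull-back $i_t^*$ to $X\times\{t\}$. Similarly, a module map $h(Y')\to h(Y)$ is a class in $\MGL_{2d,d}(Y'\times Y)$. Composition with it is the map $\CH_0(Y)\to\CH_0(Y')$ given by the underlying Chow correspondence.

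\begin{definition}\label{def:alg}
Let $(C,t_1,t_2)$ run over the isomorphism classes of smooth projective connected curves with two rational points. The zero-cycles $[t_1]-[t_2]$ define a map
\[
\gamma\colon G:=\bigoplus_{(C,t_1,t_2)}h(C)\longrightarrow\MGL .
\]
A class in $E_{a,b}(X)$ is \emph{algebraically trivial} if it comes from $(E\otimes G)_{a,b}(X)$. Equivalently, it is a sum of classes $i_{t_1}^*\alpha-i_{t_2}^*\alpha$ with $\alpha\in E_{a+2,b+1}(X\times C)$. The quotient by these classes is $E_{a,b}(X)/{\sim}$.
\end{definition}

For $\HZ$ and $\KGL$, the quotients in bidegree $(2n,n)$ are the groups $\CH^{\alg}_n(X)$ and $G_0^{\rm semi}(X)$, defined as in \cite{KP1}.

We use Bertini's theorem in the following form. Any two rational points of a smooth projective geometrically connected variety of positive dimension lie on a smooth projective geometrically connected curve in it. See \cite{AK} for infinite fields and \cite{Po} for finite fields. The next lemma is classical for algebraically closed fields.

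\begin{lemma}\label{lem:div}
\emph{(1)} Let $C$ be a smooth projective connected curve with a rational point. Every $\delta\in\Pic^0(C)$, viewed as a map $h(C)\to\MGL$, factors through $\gamma$.

\emph{(2)} For $\ell\in S$, the group of algebraically trivial classes in $E_{a,b}(X)$ is $\ell$-divisible.
\end{lemma}

\begin{proof}
We have $\Pic^0(C)=J(k)$ for the Jacobian $J$, and there is a Poincar\'e bundle on $C\times J$. For $\delta\neq0$, choose a curve $C'\subset J$ through $\delta$ and $0$ by Bertini. The first Chern class of the Poincar\'e bundle defines a map $h(C)\to h(C')$. Its composite with $[\delta]-[0]\colon h(C')\to\MGL$ is $\delta$. This proves (1).

The class $[t_1]-[t_2]$ becomes divisible by $\ell$ over some finite extension $k'/k$. Taking the norm shows that $[k':k]([t_1]-[t_2])\in\ell\,\Pic^0(C)$. As $[k':k]$ is prime to $\ell$, we get $[t_1]-[t_2]=\ell\delta$ with $\delta\in\Pic^0(C)$. Then $i_{t_1}^*\alpha-i_{t_2}^*\alpha=\ell\,pr_{1*}(\delta\cap\alpha)$, and $pr_{1*}(\delta\cap\alpha)$ is algebraically trivial by (1).
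\end{proof}

\begin{proposition}\label{prop:char0}
If $p=0$, then $\Omega^{\alg}_n(X)\simeq\MGL_{2n,n}(X)/{\sim}$ for all $X\in\Sch_k$.
\end{proposition}

\begin{proof}
The universal property of $\Omega_*$ gives a map $\vartheta_X\colon\Omega_n(X)\to\MGL_{2n,n}(X)$. It is bijective for quasi-projective $X$ by \cite{Le}. We extend this to all $X$ by induction on the dimension.

By Chow's lemma, there is a projective morphism $X'\to X$, with $X'$ quasi-projective, that is an isomorphism over a dense open set with dense preimage. Let $Z\subset X$ and $Z'\subset X'$ be the complements. Consider the complex
\[
H(Z')\to H(Z)\oplus H(X')\to H(X)\to0 .
\]
For $H=\MGL_{2n,n}$ it is exact, by localization and Lemma \ref{lem:MGL}. For $H=\Omega_n$ it is exact at $H(X)$, by the localization theorem \cite[Theorem 3.2.7]{LM}. Since $\vartheta_{Z'}$, $\vartheta_Z$ and $\vartheta_{X'}$ are bijective, so is $\vartheta_X$.

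In both theories, $i_t^*=pr_{1*}\circ\tilde c_1(\mathcal O(X\times\{t\}))$ on $X\times C$. So $\vartheta$ commutes with $i_t^*$. Finally, $\Omega^{\alg}_*(X)$ is the cokernel of the sum of the maps $i_{t_1}^*-i_{t_2}^*$ by \cite[Theorem 6.4]{KP1}.
\end{proof}

\section{The spectrum $\MGL^{\alg}$}\label{sec:construction}
In this section we first construct an $\MGL$-algebra $A$. We then show that it has the form $\MGL\wedge\one^{\alg}$. From now on, $Y$ always denotes a smooth projective scheme.

\subsection{Cohomological modules}
Let $\D$ be the $\infty$-category of cohomological modules. It is compactly generated by the $h(Y)$. It contains $\MGL=h(\Spec k)$ and is closed under $\otimes$. For $N\in\D$, put
\[
N(Y)=\map(h(Y),N),\qquad\text{so that}\quad\pi_aN(Y)=N_{a,0}(Y).
\]
The functors $N\mapsto N(Y)$ jointly detect equivalences, and they preserve the limits and colimits of $\D$. Infinite limits in $\D$ need not agree with limits of modules.

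Let $\D_{\geq0}$ be generated by the $h(Y)$ under colimits and extensions. It is the connective part of a $t$-structure \cite[Proposition 1.4.4.11]{Lu}, and it is closed under $\otimes$. Hence the heart $\D^\heartsuit$ has a right exact tensor product $\otimes^\heartsuit$, for which $\tau_{\le0}\colon\D_{\geq0}\to\D^\heartsuit$ is symmetric monoidal.

\begin{lemma}\label{lem:t}
\emph{(1)} If $E$ is admissible and $N\in\D_{\geq r}$, then $(E\otimes N)_{a,b}(X)=0$ for all $X\in\Sch_k$ and $a<2b+r$.

\emph{(2)} An object $N$ lies in $\D_{\geq0}$ (resp.\ $\D_{\leq0}$) if and only if $\pi_aN(Y)=0$ for all $Y$ and all $a<0$ (resp.\ $a>0$).
\end{lemma}

\begin{proof}
For (1), we may take $r=0$. Consider the objects $N$ for which $\map(\Sigma^{2b,b}c(X),E\otimes N)$ is connective. They are closed under extensions, and under colimits because $c(X)$ is compact. They include the $h(Y)$ by \eqref{eq:dual}.

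The description of $\D_{\leq0}$ holds by definition. By (1) for $E=\MGL$, objects of $\D_{\geq0}$ have connective values. So the functors $N\mapsto N(Y)$ are $t$-exact. If all $N(Y)$ are connective, then $\tau_{\le-1}N$ has zero values and hence vanishes.
\end{proof}

\subsection{The truncated theory}
Let $O=\tau_{\leq0}\MGL$ be the unit of $\D^\heartsuit$, so that $O(Y)=\CH_0(Y)$. Let $I\subset O$ be the image of $\tau_{\leq0}\gamma$, and put
\[
W=O/I=\tau_{\leq0}\operatorname{cofib}(\gamma).
\]
Then $I(Y)$ is the group of algebraically trivial zero-cycles, and $W(Y)=\CH_0(Y)/{\sim}$.

The map $I\otimes^\heartsuit W\to W$ is zero, because its composite with the epimorphism $I\to I\otimes^\heartsuit W$ is zero. Therefore $W\to W\otimes^\heartsuit W$ is an isomorphism. It follows that $W$ has a unique commutative algebra structure with unit $O\to W$ \cite[\S4.8.2]{Lu}. The inclusion of the heart is lax symmetric monoidal, so $W$ is an algebra in $\D$.

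\begin{proposition}\label{prop:diag}
Let $\MGL\to B$ be a map in $\D_{\geq0}$ that identifies $\tau_{\leq0}B$ with $W$. If $E$ is admissible, then so is $E\otimes B$, and
\[
(E\otimes B)_{2n,n}(X)=E_{2n,n}(X)/{\sim}\qquad\text{for all }X\in\Sch_k .
\]
\end{proposition}

\begin{proof}
Admissibility is Lemma \ref{lem:t}(1). For $N\in\D_{\geq0}$, put $\Phi(N)=(E\otimes N)_{2n,n}(X)$. By the same lemma, $\Phi$ takes cofiber sequences in $\D_{\ge0}$ to right exact sequences, and it vanishes on $\D_{\geq1}$. Thus $\Phi(N)=\Phi(\tau_{\leq0}N)$, and
\[
\Phi(B)=\Phi(W)=\Phi(\operatorname{cofib}\gamma)=\operatorname{coker}\bigl(\Phi(G)\to\Phi(\MGL)\bigr).\qedhere
\]
\end{proof}

\subsection{Completion}
The truncation $W$ has forgotten the higher homology of $\MGL$ with finite coefficients. We now restore it at the primes in $S$.

In a presentable stable $\infty$-category, call a map an \emph{$S$-equivalence} if it is an equivalence modulo every $\ell\in S$. The localization at the $S$-equivalences is the completion
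\[
N\longmapsto\widehat N=\prod_{\ell\in S}\lim_rN/\ell^r .
\]
It is zero if $S$ is empty. Tensor products preserve $S$-equivalences, so completion takes algebras to algebras.

We recall two facts about a spectrum $Z$ from \cite{Bou}. First, $Z$ is complete if and only if $\operatorname{Hom}(\Z[S^{-1}],\pi_iZ)$ and $\operatorname{Ext}(\Z[S^{-1}],\pi_iZ)$ vanish for all $i$. Second, if $Z$ is $r$-connective, then so is $\widehat Z$, and $\pi_r\widehat Z=\prod_{\ell\in S}\operatorname{Ext}(\Z/\ell^\infty,\pi_rZ)$.

Completions of cohomological modules will always be formed in $\D$. Thus $\widehat N(Y)$ is the completion of the spectrum $N(Y)$.

\begin{definition}
Let $A=W\times_{\widehat W}\widehat{\MGL}$, a fiber product of algebras in $\D$.
\end{definition}

\begin{proposition}\label{prop:A}
The unit $\MGL\to A$ is an $S$-equivalence. The maps $A\to W$ and $\widehat{\MGL}\to\widehat W$ have the same fiber, which is complete and lies in $\D_{\geq1}$. In particular, $A\in\D_{\geq0}$ and $\tau_{\leq0}A=W$.
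\end{proposition}

\begin{proof}
The map $A\to\widehat{\MGL}$ is an $S$-equivalence, being a pull-back of $W\to\widehat W$. So is $\MGL\to\widehat{\MGL}$, and the first assertion follows.

The common fiber is $\widehat F$, where $F$ is the fiber of $\MGL\to W$. The spectrum $F(Y)$ is connective, with $\pi_0F(Y)=I(Y)$. This group is $\ell$-divisible for $\ell\in S$ by Lemma \ref{lem:div}(2). Hence $\operatorname{Ext}(\Z/\ell^\infty,I(Y))=0$, and $\widehat F(Y)$ is $1$-connective. Now apply Lemma \ref{lem:t}(2).
\end{proof}

\subsection{Descent to the sphere spectrum}
Let $\D'\subset\SH(k)$ be the localizing subcategory generated by the $c(Y)$. It is closed under $\wedge$. For $i\ge0$ it contains $\Sigma^{-2i,-i}c(Y)$, which is a retract of $c(Y\times(\PP^1)^i)$. Let $\widehat\one$ be the completion of $\one$ in $\D'$.

The functor $\MGL\wedge-\colon\D'\to\D$ has a right adjoint $\rho$. This adjoint is exact and lax symmetric monoidal, and it preserves complete objects. In particular, there are unique algebra maps $\widehat\one\to\rho(\widehat{\MGL})$ and $\widehat\one\to\rho(\widehat W)$.

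\begin{definition}\label{def:sphere}
Let $\one^{\alg}=\rho(W)\times_{\rho(\widehat W)}\widehat\one$, and $E^{\alg}=E\wedge\one^{\alg}$ for $E\in\SH(k)$.
\end{definition}

\begin{proposition}\label{prop:sphere}
The unit $\one\to\one^{\alg}$ is an $S$-equivalence, and $\MGL^{\alg}\simeq A$ as $\MGL$-algebras. Hence $E^{\alg}\simeq E\otimes A$ for every $\MGL$-module $E$.
\end{proposition}

\begin{proof}
The map $\rho(W)\to\rho(\widehat W)$ is an $S$-equivalence, since $\rho$ is exact. The first assertion follows as in Proposition \ref{prop:A}.

Adjunction gives compatible algebra maps
\[
\MGL\wedge\rho(V)\to V\quad(V=W,\widehat W),\qquad\MGL\wedge\widehat\one\to\widehat{\MGL}.
\]
The functor $\MGL\wedge-$ preserves fiber products, so it suffices to show that these three maps are equivalences.

Let $i>0$. The module $P=\Sigma^{-2i,-i}h(Y)$ is a retract of $h(Y\times(\PP^1)^i)$. Hence $\map(P,W)$ is discrete, and is a quotient of $[P,\MGL]=\MGL_{-2i,-i}(Y)$. This group is zero by Lemma \ref{lem:MGL}. So $\map(P,W)$ vanishes, as does its completion $\map(P,\widehat W)$. For both values of $V$, we get
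\[
\map(c(Y),\Sigma^{2i,i}\rho(V))=\map(P,V)=0 .
\]
By (Cell), the first arrow in
\[
\map(c(Y),\rho(V))\to\map(c(Y),\MGL\wedge\rho(V))\to V(Y)
\]
is then an equivalence. The composite is the adjunction equivalence. Thus the second arrow is an equivalence for all $Y$, as required.

The third map is an $S$-equivalence. So it is enough to show that the spectrum $Z=\map(c(Y),\MGL\wedge\widehat\one)$ is complete. It is the colimit of the spectra $Z_r=\map(c(Y),M_r\wedge\widehat\one)$. Put $Z_{-1}=0$. By (Cell), $Z_r/Z_{r-1}$ is a finite iterated extension of spectra $\map(\Sigma^{-2i,-i}c(Y),\widehat\one)$ with $i\geq r$. Such a spectrum is the completion of $\map(\one,\Sigma^{2i,i}Y_+)$, and so it is $r$-connective by (Conn). Therefore each $Z_r$ is complete, and $\pi_jZ=\pi_jZ_r$ for $r>j$. Completeness depends only on the homotopy groups, so $Z$ is complete.
\end{proof}

\section{$\MGL^{\alg}$ as an oriented theory}\label{sec:oriented}
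We now prove the first three parts of Theorem \ref{thm:main}. As in \cite{KP1}, an $\MGL$-algebra $B$ \emph{respects algebraic equivalence} if, for every $X$, algebraically equivalent line bundles on $X$ have the same first Chern class operator on $B_{*,*}(X)$.

\begin{lemma}\label{lem:respect}
An $\MGL$-algebra $B$ respects algebraic equivalence if and only if the composite $G\to\MGL\to B$ is null.
\end{lemma}

\begin{proof}
The composite is null exactly when $[t_1]=[t_2]$ in $B_{0,0}(C)$ for all triples $(C,t_1,t_2)$. The bundles $\mathcal O(t_1)$ and $\mathcal O(t_2)$ are algebraically equivalent, and $\tilde c_1(\mathcal O(t_j))[C]=[t_j]$. So the condition is necessary.

Conversely, if the composite is null, then so is its $B$-linear extension $B\otimes G\to B$. Hence $i_{t_1}^*=i_{t_2}^*$ on $B_{*,*}(X\times C)$. For a line bundle $\mathcal L$ on $X\times C$, we have $\tilde c_1(i_{t_j}^*\mathcal L)=i_{t_j}^*\circ\tilde c_1(\mathcal L)\circ pr_1^*$. This operator is therefore independent of $j$.
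\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)--(3)]
We identify $\MGL^{\alg}$ with $A$. Part (1) follows from Propositions \ref{prop:diag} and \ref{prop:A}. For $p=0$, we also use Proposition \ref{prop:char0} and the isomorphism $\Omega^{\alg}_*\simeq\omega^{\alg}_*$ of \cite[Theorem 6.2]{KP1}.

By (1) and Lemma \ref{lem:respect}, $A$ respects algebraic equivalence. The other assertions of (2) hold for every admissible module.

The algebra $A$ satisfies the conditions of (3). Let $B$ be any algebra that does. By Lemma \ref{lem:t}(2), we have $B\in\D_{\geq0}$ and $\tau_{\leq0}B=W$. Algebra maps $B\to W$ thus correspond to algebra endomorphisms of $W$ in the heart. There is exactly one, because $O\to W$ is an epimorphism. Next, $\MGL\to B$ is an $S$-equivalence. So the space of $\MGL$-algebra maps from $B$ to any complete algebra in $\D$ is contractible. This applies to $\widehat W$ and to $\widehat{\MGL}$. The space of maps $B\to A$ is therefore a fiber product of contractible spaces, and is contractible.
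\end{proof}

\section{Connections to Chow groups, $K$-theory and algebraic cobordism}\label{sec:connections}
In this section we prove the last two parts of Theorem \ref{thm:main}.

\subsection{Chow groups and $K$-theory}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
The first two isomorphisms are Proposition \ref{prop:diag} for $B=A$ and $E=\HZ,\KGL$. The third is obtained by smashing (HM) with $\one^{\alg}$.

By part (1), there is an exact sequence of $\LL$-modules
\[
\bigoplus_{(C,t_1,t_2)}\MGL_{2*,*}(X\times C)\to\MGL_{2*,*}(X)\to\MGL^{\alg}_{2*,*}(X)\to0 .
\]
As in \cite[Theorem 8.1]{KP1}, we apply $-\otimes_\LL\Z$. By Lemma \ref{lem:MGL}, the result is the presentation of $\CH^{\alg}_*(X)$.

Finally, let $N$ be the internal Hom $\underline{\rm Hom}(c(X),\one^{\alg})$. The functor $\underline{\rm Hom}(c(X),-)$ commutes with colimits and with $\Sigma^{a,b}$. Hence $\underline{\rm Hom}(c(X),E^{\alg})\simeq E\wedge N$ for every cellular spectrum $E$. Both $\MGL$ and $\KGL$ are cellular \cite{DI}. The last isomorphism is now (CF) for $N$.
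\end{proof}

\subsection{Finite coefficients}
The following result shows that the set $S$ cannot be enlarged.

\begin{proposition}\label{prop:curve}
For every prime $\ell\notin S$, there is a smooth projective geometrically connected curve $C$ over $k$ with rational points $t_1,t_2$ such that $[t_1]-[t_2]\notin\ell\,\CH_0(C)$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We find a finite separable extension $k'/k$ and distinct elements $u_1,u_2\in k'^\times$ that satisfy one of the following conditions:
\begin{enumerate}
\item[(M)] $u_1/u_2$ is not an $\ell$-th power in $k'$;
\item[(A)] $\ell=p$, and $u_1-u_2$ is not of the form $y^p-y$ with $y\in k'$.
\end{enumerate}
If $\ell=p$ and $k$ is imperfect, then (M) can be satisfied with $k'=k$. Otherwise, there is a finite Galois extension $L/k$ of degree divisible by $\ell$. If $\ell\neq p$, enlarge $L$ so that it contains the $\ell$-th roots of unity. Let $k'$ be the fixed field of an element of order $\ell$.

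If $\ell\neq p$, then $[k'(\mu_\ell):k']$ divides both $\ell$ and $\ell-1$. So $\mu_\ell\subset k'$, and Kummer theory gives (M). If $\ell=p$, Artin--Schreier theory gives an element of $k'$ not of the form $y^p-y$. It is a difference of two nonzero elements unless $k'=\mathbb F_2$, and in that case we use $\mathbb F_4$ instead. This gives (A).

\emph{Step 2.} We construct an example over $k'$. Put
\[
\phi(u)=\frac{(u-u_1)(u-u_2)}{u},\qquad
g(x)=\begin{cases}x^\ell&\text{if }\ell\neq p,\\ x^p-x&\text{if }\ell=p.\end{cases}
\]
Let $D\subset\PP^1\times\PP^1$ be the fiber product of the maps $\phi,g\colon\PP^1\to\PP^1$ over $k'$. The map $\phi$ is \'etale over $0$ and $\infty$, and $g$ is \'etale over all other points. So $D$ is smooth. The projection $u\colon D\to\PP^1$ is finite flat of degree $\ell$. It is totally ramified over $0$ and $\infty$, at rational points $Q_0$ and $Q_\infty$. Hence $D$ is geometrically connected, and $\operatorname{div}(u)=\ell(Q_0-Q_\infty)$.

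Let $P_j\in D(k')$ be the point $(u,x)=(u_j,0)$. We claim that $P_1-P_2\notin\ell\,\Pic(D)$.

In case (M), suppose that $P_1-P_2=\ell Z+\operatorname{div}(f)$. After moving $Z$, we may assume that $Z$ and $\operatorname{div}(f)$ avoid $Q_0$ and $Q_\infty$. Weil reciprocity gives
\[
u_1/u_2=u(Z)^\ell\,u(\operatorname{div}f)=u(Z)^\ell f(\operatorname{div}u)=\bigl(u(Z)f(Q_0)/f(Q_\infty)\bigr)^\ell,
\]
which contradicts (M).

In case (A), the functions $u$ and $u-\phi(u)=u_1+u_2-u_1u_2/u$ differ by $x^p-x$ on $D$. One of them is regular at each point of $D$. Their common Artin--Schreier class thus extends to a class $\xi\in H^1_{\text{\'et}}(D,\Z/p)$. Evaluation of $\xi$ at closed points, followed by corestriction, maps divisors to $H^1(k',\Z/p)$. This map kills $\operatorname{div}(f)$, because the trace of $\xi$ along $f\colon D\to\PP^1$ lies in $H^1_{\text{\'et}}(\PP^1_{k'},\Z/p)=H^1(k',\Z/p)$ and so has equal values at $0$ and $\infty$. The image of $P_1-P_2$ is the class of $u_1-u_2$, which is nonzero by (A). The claim follows.

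\emph{Step 3.} Let $J$ be the Weil restriction to $k$ of the Jacobian of $D$. It is an abelian variety, since $k'/k$ is separable. By Step 2, there is a point $t_1\in J(k)\setminus\ell J(k)$. Choose a curve $C\subset J$ through $t_1$ and $t_2=0$ by Bertini. The Albanese homomorphism $\CH_0(C)\to J(k)$ sends $[t_1]-[t_2]$ to $t_1$. So this cycle is not divisible by $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(5)]
Proposition \ref{prop:sphere} shows that (a) implies (b). For an admissible module $E$, we have $(E/m)_{2n,n}(X)=E_{2n,n}(X)/m$. Hence (b) implies (c), and clearly (c) implies (d). Suppose that a prime $\ell\notin S$ divides $m$. The cycle of Proposition \ref{prop:curve} is then nonzero in $\MGL_{0,0}(C)/m=\CH_0(C)/m$, and it is zero in $\MGL^{\alg}_{0,0}(C)$. Thus (d) implies (a).
\end{proof}

\section{Algebraically closed fields and semi-topological cobordism}\label{sec:closed}
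In this section $k$ is algebraically closed, so $S$ consists of all primes.

\begin{lemma}\label{lem:fg}
Let $N\in\D$ be such that all the groups $\pi_aN(Y)$ are finitely generated. Then $\widehat N_{a,b}(X)\simeq N_{a,b}(X)\otimes_\Z\widehat\Z$ for all $X\in\Sch_k$. In particular, $N_{a,b}(X)\to\widehat N_{a,b}(X)$ is injective.
\end{lemma}

\begin{proof}
Let $N'\in\D$ be the smash product of $N$ with the Moore spectrum of $\widehat\Z$. Since $c(X)$ is compact and $\widehat\Z$ is flat, we have $N'_{a,b}(X)=N_{a,b}(X)\otimes_\Z\widehat\Z$. By the hypothesis, each spectrum $N'(Y)$ is therefore complete. The group $\widehat\Z/\Z$ is uniquely divisible. Hence $N\to N'$ is an $S$-equivalence, so that $N'=\widehat N$. For the same reason, it is injective on homology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}(1)]
By Bertini, $W(Y)$ is the free abelian group on the components of $Y$. So Lemma \ref{lem:fg} applies to $W$. Using Proposition \ref{prop:A} and Lemma \ref{lem:t}(1), we get
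\[
\widehat{\MGL}_{2n,n}(X)=\widehat W_{2n,n}(X)=W_{2n,n}(X)\otimes_\Z\widehat\Z=A_{2n,n}(X)\otimes_\Z\widehat\Z .
\]
In particular, $\MGL\to\widehat{\MGL}$ kills exactly the algebraically trivial classes in $\MGL_{2n,n}(X)$. This map factors through any $S$-equivalence $\MGL\to B$ in $\D$, which gives the second assertion.
\end{proof}

In characteristic zero, $T_+$ lies in the thick subcategory generated by the $Y_+$ for every $T\in\Sm_k$ \cite{Ri}. Thus $T_+$ has a strong dual $T_+^\vee$, and
\begin{equation}\label{eq:riou}
\MGL\wedge T_+^\vee\in\D .
\end{equation}

\subsection{The complex numbers}
Let $k=\CC$. The Friedlander--Walker construction sends a presheaf of spectra $F$ to its topological realization, the coend
\[
\int^{T\in\Sm_\CC}T(\CC)_+\wedge F(T).
\]
See \cite[proof of Theorem 2.3]{AH}, and \cite[Theorem 3.18]{Bl} for the restriction to smooth $T$. The semi-topologization $E^{\sst}$ of \cite{He}, \cite{KP2} is obtained by applying it to $T\mapsto\underline{\rm Hom}(T_+,E)=E\wedge T_+^\vee$. Therefore
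\[
E^{\sst}=E\wedge R,\qquad R=\int^{T\in\Sm_\CC}T(\CC)_+\wedge T_+^\vee .
\]
The functors $T\mapsto T(\CC)_+$ and $T\mapsto T_+^\vee$ are symmetric monoidal, so Day convolution makes $R$ an algebra. By \eqref{eq:riou}, $\MGL^{\sst}$ is cohomological.

We use three results of Heller \cite{He}. The map $\MGL\to\MGL^{\sst}$ is an equivalence with finite coefficients. On smooth varieties, it identifies $\MGL^{\sst}_{2n,n}$ with $\MGL_{2n,n}/{\sim}$. For an effective spectrum $E$, the group $\pi_{a,0}E^{\sst}$ is the $a$-th homotopy group of the topological realization of $E$. For $E=\MGL\wedge Y_+$, the last result says that
\begin{equation}\label{eq:MU}
\pi_a\MGL^{\sst}(Y)\simeq\mathrm{MU}_a(Y(\CC)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:closed}(2)]
By these results, $\MGL^{\sst}$ lies in $\D_{\geq0}$, has truncation $W$, and is $S$-equivalent to $\MGL$. Proposition \ref{prop:diag} and Theorem \ref{thm:main}(3) give a canonical map $\MGL^{\sst}\to A$. The composite
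\[
\MGL^{\sst}\to A\to\widehat{\MGL}
\]
is an $S$-equivalence with complete target, so it is the completion of $\MGL^{\sst}$. The groups \eqref{eq:MU} are finitely generated. Lemma \ref{lem:fg} now gives the isomorphism and the injectivity. By injectivity in all bidegrees, the cokernel is a homology group of the cofiber of $\MGL^{\sst}\to A$. Every prime acts invertibly on this cofiber.
\end{proof}

\subsection{Rigidity}

\begin{proof}[Proof of Theorem \ref{thm:closed}(3)]
Let $f\colon\Spec K\to\Spec k$ be an algebraically closed extension. Let $A_K$ be the algebra constructed over $K$, and put $B=f_*A_K$. Then $B_{a,b}(X)=(A_K)_{a,b}(X_K)$, so it suffices to prove that $B\simeq A$.

A smooth projective $K$-scheme $Y'$ is a filtered limit of schemes $T_\alpha\in\Sm_k$ with affine transition maps. By continuity, $f_*h(Y')$ is the colimit of the modules $\MGL\wedge(T_\alpha)_+^\vee$. Since $f_*$ preserves colimits, \eqref{eq:riou} shows that $B\in\D$.

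We have $B(Y)=A_K(Y_K)$. So $B\in\D_{\geq0}$ and $\tau_{\leq0}B=W$, and $\tau_{\geq1}B$ is complete by Proposition \ref{prop:A}. The $\MGL/\ell$-cohomology of $Y$ is invariant under the extension $K/k$ by the rigidity theorem \cite{RO}. Thus $\MGL\to B$ is an $S$-equivalence. As in the previous proof, we get a map $B\to A$, which is an $S$-equivalence and an isomorphism on $\tau_{\leq0}$. Then $\tau_{\geq1}B\to\tau_{\geq1}A$ is an $S$-equivalence between complete objects, hence an equivalence.
\end{proof}

\subsection{Positive characteristic}
Serre's argument against Weil cohomologies with rational coefficients shows that \eqref{eq:MU} has no analogue when $p>0$.

\begin{proposition}\label{prop:serre}
Let $p>0$, and let $C$ be a supersingular elliptic curve. Let $\MGL\to B$ be an equivalence modulo a prime $\ell\neq p$. Then $B_{0,0}(C)$ and $B_{1,0}(C)$ are not both finitely generated.
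\end{proposition}

\begin{proof}
For $b\geq1$, the group $H^{a,b}(C,\Z/\ell^r)$ agrees with \'etale cohomology \cite{Su}, so it vanishes for $a\geq3$. Hence the positive slices of $\MGL/\ell^r$ have no homology on $C$ in bidegrees $(0,0)$ and $(1,0)$. This gives
\[
(B/\ell^r)_{1,0}(C)=(\HZ/\ell^r)_{1,0}(C)=\CH_0(C)[\ell^r].
\]
If both groups were finitely generated, the limit over $r$ would give $B_{1,0}(C)\otimes_\Z\Z_\ell\simeq T_\ell C$, compatibly with endomorphisms of $C$. The quaternion division algebra $\operatorname{End}(C)_\Q$ would then act on the two-dimensional $\Q$-vector space $B_{1,0}(C)_\Q$. This is impossible.
\end{proof}

\section{Failure of idempotence}\label{sec:idem}
In this section $k$ is arbitrary again. Both parts of Theorem \ref{thm:idem} come from the fact that the Jacobians killed in $W$ reappear in $I/I^2$.

\begin{lemma}\label{lem:square}
Let $B$ be an algebra in $\D_{\geq0}$ whose unit identifies $\tau_{\leq0}B$ with $W$. Let $C$ be a smooth projective connected curve with a rational point. Then the cokernel of $B_{1,0}(C)\to(B\otimes B)_{1,0}(C)$ surjects onto $\Pic^0(C)$.
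\end{lemma}

\begin{proof}
The fiber $F$ of $\MGL\to B$ lies in $\D_{\geq0}$, and $\tau_{\leq0}F$ surjects onto $I$. In the fiber sequence $F\otimes B\to B\to B\otimes B$, the second map is split by the multiplication. So the cokernel in question is $\pi_0(F\otimes B)(C)$. In the heart, we have an epimorphism
\[
\tau_{\leq0}(F\otimes B)=\tau_{\leq0}F\otimes^\heartsuit W\longrightarrow I\otimes^\heartsuit W=I/I^2,
\]
where $I^2\subset O$ is the image of $\tau_{\leq0}(\gamma\otimes\gamma)$.

By Lemma \ref{lem:div}(1), $I(C)=\Pic^0(C)$. It remains to show that $I^2(C)=0$. This group is generated by the images of cycles $([t_1]-[t_2])\times([t'_1]-[t'_2])$ on products of curves $C_1\times C_2$ under divisorial correspondences to $C$. Such a correspondence defines, up to translation, a morphism from $C_1\times C_2$ to the Jacobian of $C$. By the rigidity lemma for abelian varieties, this morphism is a sum of morphisms from the two factors. It therefore kills the cycle.
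\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:idem}]
(1) Suppose that $B$ is initial among $\MGL$-algebras that respect algebraic equivalence. By Lemma \ref{lem:respect}, the coproduct $B\otimes B$ is again such an algebra. It is then initial as well, so $B\to B\otimes B$ is an equivalence.

Let $B'=\MGL\otimes_{\operatorname{Sym}(G)}\MGL$, where $\operatorname{Sym}(G)$ is the free algebra on $G$ and the two maps to $\MGL$ are induced by $\gamma$ and $0$. Then $B'\in\D_{\geq0}$. Since $\tau_{\leq0}$ is a symmetric monoidal left adjoint, we have $\tau_{\leq0}B'=O/I=W$. Hence $B'$ respects algebraic equivalence, and there is a map $B\to B'$. A nullhomotopy of $G\to B$ gives a map $B'\to B$. The composite is the identity, because $B$ is initial.

Thus $B$ is a retract of $B'$ and lies in $\D_{\geq0}$. The map $\tau_{\leq0}B\to W$ is a split monomorphism. It is also an epimorphism, since $O\to W$ factors through it. So Lemma \ref{lem:square} applies to $B$, and shows that $\Pic^0(C)=0$ for every curve $C$ with a rational point. This is false for an elliptic curve with two rational points, and such a curve exists over every field.

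(2) Let $C$ be a complex elliptic curve, and apply Lemma \ref{lem:square} to $B=\MGL^{\sst}$. Here $B\otimes B=\MGL\wedge R\wedge R=(\MGL^{\sst})^{\sst}$. We find that $(\MGL\wedge R\wedge R)_{1,0}(C)_\Q$ is uncountable. On the other hand, $\MGL^{\sst}_{1,0}(C)$ is finitely generated by \eqref{eq:MU}. This settles the case of $\MGL$.

Rationally, $\MGL$ is a countable sum of spectra $\Sigma^{2i,i}\HQ$, each of which is a summand of $\KGL_\Q$ \cite{NSO}. Hence $(\KGL\wedge R\wedge R)_{1,0}(C)$ is uncountable too. But $\KGL^{\sst}_{1,0}(C)=K_1^{\sst}(C)$ is finitely generated, since semi-topological and connective topological $K$-theory agree for smooth projective curves \cite{FW}.
\end{proof}

\begin{thebibliography}{BKWX}

\bibitem[AK]{AK} A. Altman and S. Kleiman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra 7 (1979).

\bibitem[AH]{AH} B. Antieau and J. Heller, \emph{Some remarks on topological $K$-theory of dg categories}, arXiv:1709.01587.

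\bibitem[ABV]{ABV} J. Ayoub and L. Barbieri-Viale, \emph{$1$-motivic sheaves and the Albanese functor}, J. Pure Appl. Algebra 213 (2009).

\bibitem[AZ]{AZ} J. Ayoub and S. Zucker, \emph{Relative Artin motives and the reductive Borel--Serre compactification of a locally symmetric variety}, Invent. Math. 188 (2012).

\bibitem[BH]{BH} T. Bachmann and M. J. Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.

\bibitem[BKWX]{BKWX} T. Bachmann, H. J. Kong, G. Wang and Z. Xu, \emph{The Chow $t$-structure on the $\infty$-category of motivic spectra}, Ann. of Math. 195 (2022).

\bibitem[Bl]{Bl} A. Blanc, \emph{Topological $K$-theory of complex noncommutative spaces}, Compos. Math. 152 (2016).

\bibitem[Bon]{Bon} M. Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010).

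\bibitem[Bou]{Bou} A. K. Bousfield, \emph{The localization of spectra with respect to homology}, Topology 18 (1979).

\bibitem[CD]{CD} D.-C. Cisinski and F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[De]{Deg} F. D\'eglise, \emph{Bivariant theories in motivic stable homotopy}, Doc. Math. 23 (2018).

\bibitem[DI]{DI} D. Dugger and D. Isaksen, \emph{Motivic cell structures}, Algebr. Geom. Topol. 5 (2005).

\bibitem[Fr]{Fr} E. Friedlander, \emph{Algebraic cycles, Chow varieties, and Lawson homology}, Compos. Math. 77 (1991).

\bibitem[FW]{FW} E. Friedlander and M. Walker, \emph{Semi-topological $K$-theory}, Handbook of $K$-theory, Springer, 2005.

\bibitem[He]{He} J. Heller, \emph{Motivic strict ring spectra representing semi-topological cohomology theories}, arXiv:1304.6288.

\bibitem[Ho]{Ho} M. Hoyois, \emph{From algebraic cobordism to motivic cohomology}, J. Reine Angew. Math. 702 (2015).

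\bibitem[Ji]{Jin} F. Jin, \emph{Algebraic $G$-theory in motivic homotopy categories}, arXiv:1806.03927.

\bibitem[KP1]{KP1} A. Krishna and J. Park, \emph{Algebraic cobordism theory attached to algebraic equivalence}, arXiv:1203.5508.

\bibitem[KP2]{KP2} A. Krishna and J. Park, \emph{Semi-topologization in motivic homotopy theory and applications}, arXiv:1302.2218.

\bibitem[Le]{Le} M. Levine, \emph{Comparison of cobordism theories}, J. Algebra 322 (2009).

\bibitem[LM]{LM} M. Levine and F. Morel, \emph{Algebraic cobordism}, Springer, 2007.

\bibitem[LP]{LP} M. Levine and R. Pandharipande, \emph{Algebraic cobordism revisited}, Invent. Math. 176 (2009).

\bibitem[Lu]{Lu} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mo]{Mo} F. Morel, \emph{The stable $\mathbb A^1$-connectivity theorems}, $K$-Theory 35 (2005).

\bibitem[NS{\O}]{NSO} N. Naumann, M. Spitzweck and P. A. {\O}stv{\ae}r, \emph{Motivic Landweber exactness}, Doc. Math. 14 (2009).

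\bibitem[Po]{Po} B. Poonen, \emph{Bertini theorems over finite fields}, Ann. of Math. 160 (2004).

\bibitem[Ri]{Ri} J. Riou, \emph{Dualit\'e de Spanier--Whitehead en g\'eom\'etrie alg\'ebrique}, C. R. Math. Acad. Sci. Paris 340 (2005).

\bibitem[R{\O}]{RO} O. R\"ondigs and P. A. {\O}stv{\ae}r, \emph{Rigidity in motivic homotopy theory}, Math. Ann. 341 (2008).

\bibitem[Sp]{Sp} M. Spitzweck, \emph{Relations between slices and quotients of the algebraic cobordism spectrum}, Homology Homotopy Appl. 12 (2010).

\bibitem[S{\O}]{SO} M. Spitzweck and P. A. {\O}stv{\ae}r, \emph{The Bott inverted infinite projective space is homotopy algebraic $K$-theory}, Bull. Lond. Math. Soc. 41 (2009).

\bibitem[Su]{Su} A. Suslin, \emph{Higher Chow groups and \'etale cohomology}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, 2000.

\bibitem[SV]{SV} A. Suslin and V. Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. 123 (1996).

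\bibitem[Vo]{Vo} V. Voevodsky, \emph{Motivic cohomology groups are isomorphic to higher Chow groups in any characteristic}, Int. Math. Res. Not. (2002).

\end{thebibliography}

\end{document}
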